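# A short proof of sharp well-posedness for the cubic fourth-order Schrödinger equation on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seong proved that the cubic fourth-order NLS is globally well-posed in $H^s(\mathbb R)$ for $s\ge-\frac12$, and that uniform continuity of the flow fails just below this exponent. We give a short, self-contained proof. The local theory needs only two frequency cases and no Bourgain spaces. The global theory needs no correction term, because a single bilinear Plancherel identity shows that the uncorrected modified mass is almost conserved. A comparison with an ODE gives the failure of uniform continuity for every $s<-\frac12$.

## 1. Introduction

We consider
$$
i\partial_tu=\partial_x^4u+\mu|u|^2u,\qquad u(0)=u_0,\qquad x\in\mathbb R,\quad \mu=\pm1. \tag{1}
$$
Write $D=-i\partial_x$ and $S(t)=e^{-itD^4}$. The Bourgain norm is $\|u\|_{X^{s,b}}=\|S(-t)u\|_{H^b_tH^s_x}$. It appears here only so that our uniqueness statement contains the known one.

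**Theorem 1.** *Let $s\ge-\frac12$ and $u_0\in H^s$. Then (1) has a unique solution with*
$$
u\in C(\mathbb R;H^s)\cap L^4_{\rm loc}(\mathbb R;L^\infty),\qquad |u|^2u\in L^1_{\rm loc}(\mathbb R;H^s).
$$
*For every $T$, the map $u_0\mapsto u$ is Lipschitz from bounded subsets of $H^s$ to $C([-T,T];H^s)$. On each compact time interval containing $0$, the solution also belongs to $X^{s,b}$ and is unique there, for $\frac12<b<\frac34$. If $\rho\ge\max(1,\|u_0\|_{H^{-1/2}})$, then*
$$
\|u(t)\|_{H^{-1/2}}\lesssim\rho^{3/2}(1+\rho^4|t|)^{3/4}. \tag{2}
$$

**Theorem 2.** *Let $s<-\frac12$ and $\varepsilon,\delta,T>0$. There are solutions $u,v$ of (1) with $C_c^\infty$ data such that*
$$
\|u(0)\|_{H^s},\ \|v(0)\|_{H^s}\le\varepsilon,\qquad \|u(0)-v(0)\|_{H^s}\le\delta,\qquad \sup_{0\le t\le T}\|u(t)-v(t)\|_{H^s}\ge\varepsilon .
$$

### Previous results

Seong [S] proved local and global well-posedness for $s\ge-\frac12$. He also proved Theorem 2, up to constants and for small $\varepsilon$, when $-\frac{15}{14}<s<-\frac12$. Theorems 1 and 2 contain all three of his theorems.

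His local theory rests on an $X^{s,b}$ trilinear estimate, proved by a case analysis in frequency and modulation. His global theory uses the $I$-method with a quartic correction term, as in [CKSTT2]. This requires a four-frequency multiplier bound, a six-linear estimate with eight cases, and a comparison of two modified energies. His ill-posedness proof imports the long-time solutions of the cubic NLS constructed in [CCT1].

Brun, Li, Liu and Zine [BLLZ] extended the well-posedness results to every dispersion $|D|^\alpha$ with $\alpha>2$, again using $X^{s,b}$ spaces and the $I$-method. Xie and Li [XL] proved endpoint $X^{s,b}$ trilinear estimates with $b<\frac12$, for use on the half-line. Choffrut and Pocovnicu [CP] proved norm inflation for (1) when $s<-\frac76$.

### What is new

The contribution is the proof.

1. The cubic term is estimated directly in $L^{4/3}_tH^s_x$, with two cases and no modulation analysis (Proposition 5). One statement covers every $s\ge-\frac12$ and the weights of the $I$-method.
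2. The uncorrected modified mass has increment $O(N^{-3})$ (Proposition 7). This is the rate that [S] obtains for the corrected one. The correction term, the resonance function and the six-linear estimate are all removed.
3. Theorem 2 uses an explicit ODE solution and Gronwall's inequality. It holds for all $s<-\frac12$, including the interval $[-\frac76,-\frac{15}{14}]$ between the ranges of [CP] and [S].

The growth bound (2) is a by-product and is not the best known; see the remark in Section 4.

Several ideas are borrowed. Lemma 3 is due to Kenig, Ponce and Vega [KPV]. Lemma 4 is the quartic version of the Ozawa–Tsutsumi identity [OT]. Iterating in the norm of the forcing term goes back to Klainerman and Machedon [KM]. The modified mass and the rescaling argument are the $I$-method of [CKSTT1]. Section 5 adapts the small-dispersion method of [CCT2], which was combined with a moving frame for fractional equations in [HS].

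The only results from harmonic analysis used without proof are Plancherel's theorem, Sobolev embedding, the Hardy–Littlewood–Sobolev inequality and van der Corput's lemma. The last states that, on any interval $I$, the integral $\int_Ie^{i\varphi}$ is $O(\gamma^{-1/2})$ if $|\varphi''|\ge\gamma$, and is $O(\gamma^{-1})$ if $\varphi'$ is monotone and $|\varphi'|\ge\gamma$.

### Notation

The Fourier transform is unitary, $\langle\xi\rangle=(1+\xi^2)^{1/2}$, and $P_J=\mathbf 1_J(D)$. A *weight* is one of the functions
$$
m(\xi)=\langle\xi\rangle^s\quad(s\ge-\tfrac12),\qquad\qquad m_N(\xi)=\min(1,N/|\xi|)^{1/2}\quad(N\ge1).
$$
The space $H_m$ has norm $\|f\|_m=\|m\hat f\|_{L^2}$, and we abbreviate $\|f\|_*=\|f\|_{H^{-1/2}}$. Implicit constants may depend on $s$ but never on $N$.

Every weight satisfies $m(\xi)\ge\langle\xi\rangle^{-1/2}$ and
$$
m(\xi)\langle\xi\rangle^{1/2}\lesssim m(\eta)\langle\eta\rangle^{1/2}\qquad\text{whenever }\langle\xi\rangle\lesssim\langle\eta\rangle. \tag{3}
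$$
For $m_N$, this holds because $m_N(\xi)^2\langle\xi\rangle\sim\min(\langle\xi\rangle,N)$.

## 2. Estimates for free solutions

**Lemma 3.** $\|S(t)f\|_{L^4([0,1];L^\infty)}\lesssim\|f\|_*$.

*Proof.* Cauchy–Schwarz handles the frequencies $|\xi|\le1$. By reflection and density, it remains to bound $|D|^{1/2}P_{[1,L]}S(t):L^2\to L^4_tL^\infty_x$ uniformly in $L$. Convolution with $|t|^{-1/2}$ maps $L^{4/3}$ to $L^4$. By $TT^*$, it therefore suffices to show that
$$
\int_1^L\xi\,e^{i(x\xi-t\xi^4)}\,d\xi=\frac12\int_1^{L^2}e^{i\varphi(\zeta)}\,d\zeta=O(|t|^{-1/2}),\qquad\varphi(\zeta)=x\zeta^{1/2}-t\zeta^2 .
$$
We may take $t>0$. If $x\ge0$, then $|\varphi''|\ge2t$. If $x<0$, discard the range $\zeta\le t^{-1/2}$. On the rest, $|\varphi'|\ge2t\zeta\ge2t^{1/2}$, and $\varphi''$ changes sign at most once. Van der Corput's lemma applies in both cases. ∎

For a symbol with $|\sigma(\xi,\eta)|\lesssim\langle\xi-\eta\rangle^{1/2}$ and for $f,g\in H^2$, define the absolutely convergent integral
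$$
B_\sigma(f,g)(x)=\frac1{2\pi}\iint e^{ix(\xi-\eta)}\sigma(\xi,\eta)\hat f(\xi)\overline{\hat g(\eta)}\,d\xi\,d\eta .
$$
Thus $B_1(f,g)=f\bar g$, and applying $|D|^\theta$ multiplies the symbol by $|\xi-\eta|^\theta$. Throughout, $R=\max(|\xi|,|\eta|)$.

**Lemma 4.** *Suppose that*
$$
|\sigma(\xi,\eta)|\le\kappa\,|\xi-\eta|^{1/2}R\,m(\xi)m(\eta). \tag{4}
$$
*Then $\|B_\sigma(S(t)f,S(t)g)\|_{L^2_{t,x}}\le\kappa\|f\|_m\|g\|_m$.*

*Proof.* By strict convexity of $\xi^4$, the map $(\xi,\eta)\mapsto(\xi-\eta,\xi^4-\eta^4)$ is injective off the diagonal. Its Jacobian has modulus $4|\xi^3-\eta^3|\ge3|\xi-\eta|R^2$. Changing variables and applying Plancherel's theorem in $(t,x)$ gives
$$
\|B_\sigma(S(t)f,S(t)g)\|_{L^2_{t,x}}^2=\iint\frac{|\sigma(\xi,\eta)|^2\,|\hat f(\xi)|^2\,|\hat g(\eta)|^2}{4|\xi^3-\eta^3|}\,d\xi\,d\eta .
$$
Now insert (4). ∎

The next estimate rests on a dichotomy. If two of the three input frequencies are separated, Lemma 4 gains more derivatives than we need. Otherwise the output frequency has the same size as the inputs, and Lemma 3 is enough.

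**Proposition 5.** *For every weight $m$,*
$$
\big\|S(t)f_1\,\overline{S(t)f_2}\,S(t)f_3\big\|_{L^{4/3}([0,1];H_m)}\lesssim\sum_{\{i,j,k\}=\{1,2,3\}}\|f_i\|_m\|f_j\|_*\|f_k\|_* .
$$

*Proof.* Partition $\mathbb R$ into $(-1,1)$ and the intervals $\pm[r^n,r^{n+1})$, $n\ge0$, where $r=10/9$. Call $\sup_J|\xi|$ the *size* of an interval $J$. It is comparable to $\langle\xi\rangle$ on $J$.

For a triple $(J_1,J_2,J_3)$ of these intervals, put
$$
g_\ell=P_{J_\ell}f_\ell,\qquad u_\ell=S(t)g_\ell,\qquad F=u_1\bar u_2u_3 .
$$
By Lemma 3, the sum of the $F$ over all triples converges in $L^{4/3}_tL^\infty_x$ to the full product. It therefore suffices to sum their norms. Let $J_i$ have the largest size in the triple, and call this size $K$.

*Case 1: some $J_j$ is at distance at least $K/10$ from $J_i$.* On $J_i\times J_j$ we have $|\xi-\eta|^{1/2}R\gtrsim K^{3/2}$. Lemma 4, with weight $1$ and $\sigma=\mathbf 1_{J_i\times J_j}$, gives
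$$
\|u_i\bar u_j\|_{L^2_{t,x}}\lesssim K^{-3/2}\|g_i\|_{L^2}\|g_j\|_{L^2}\lesssim K^{-1}\|g_i\|_{L^2}\|g_j\|_* .
$$
The spectrum of $F$ lies in $[-3K,3K]$, where $m\lesssim K^{1/2}m(K)$ by (3). With $k$ the remaining index, we obtain
$$
\|F\|_{L^{4/3}H_m}\lesssim K^{1/2}m(K)\,\|u_i\bar u_j\|_{L^2_{t,x}}\|u_k\|_{L^4L^\infty}\lesssim K^{-1/2}\|f_i\|_m\|f_j\|_*\|f_k\|_* .
$$
Only $O((1+n)^2)$ triples have $K=r^n$, so these bounds are summable.

*Case 2: both other intervals are within distance $K/10$ of $J_i$.* Suppose first that $K\ge20$. Each interval then has length at most $K/10$. Up to a common sign, all three lie in $[0.7K,K]$, and the spectrum $J_1-J_2+J_3$ of $F$ lies in $[0.4K,1.3K]$. Thus $\langle\xi\rangle\sim K$ on all four sets. This conclusion is trivial when $K<20$. Hence
$$
\|F\|_{L^{4/3}H_m}\le\|F\|_{L^2H_m}\lesssim m(K)\|u_i\|_{L^\infty L^2}\|u_j\|_{L^4L^\infty}\|u_k\|_{L^4L^\infty}\lesssim\|g_i\|_m\|g_j\|_*\|f_k\|_* .
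$$
The three sizes are comparable, so each interval occurs in $O(1)$ such triples. Cauchy–Schwarz in the first two factors completes the sum. ∎

## 3. Local theory

For $0<T\le1$, let $Y_m(T)$ be the Banach space of functions on $[0,T]$ of the form
$$
u(t)=S(t)f+\int_0^T\mathbf 1_{\{t'<t\}}\,S(t)g(t')\,dt',\qquad\|u\|_{Y_m}=\|f\|_m+\|g\|_{L^1([0,T];H_m)}. \tag{5}
$$
Equivalently, $\|u\|_{Y_m}=\|u(0)\|_m+\|(i\partial_t-\partial_x^4)u\|_{L^1H_m}$. This norm dominates that of $C([0,T];H_m)$, and it does not increase on restriction to a subinterval. We write $Y^s$ when $m=\langle\xi\rangle^s$.

Formula (5) expresses $u$ as a superposition of free solutions, each multiplied by a function of $t$ of modulus at most one. Insert it in each argument of the estimates of Section 2 and apply Minkowski's inequality. On $[0,T]$ this gives $\|u\|_{L^4L^\infty}\lesssim\|u\|_{Y^{-1/2}}$ and
$$
\|u_1\bar u_2u_3\|_{L^{4/3}H_m}\lesssim\sum_{\{i,j,k\}=\{1,2,3\}}\|u_i\|_{Y_m}\|u_j\|_{Y^{-1/2}}\|u_k\|_{Y^{-1/2}}. \tag{6}
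$$
For $u\in Y^2$ and $\sigma$ satisfying (4), it also gives
$$
\|B_\sigma(u,u)\|_{L^2_{t,x}}\le\kappa\|u\|_{Y_m}^2. \tag{7}
$$
By Duhamel's formula, the solutions in the class of Theorem 1 are exactly those that lie in $Y^s$ locally in time.

**Proposition 6.** *For each weight $m$ there is $c>0$, the same for all $m_N$, with the following property. Let $0<T\le1$ and $T^{1/4}\rho^2\le c$. For every $u_0\in H_m$ with $\|u_0\|_*\le\rho$, equation (1) has a solution with*
$$
\|u\|_{Y_m(T)}\le2\|u_0\|_m .
$$
*The map $u_0\mapsto u\in Y_m(T)$ is Lipschitz on $H_m$-bounded sets of such data. Without any smallness condition, two solutions in $Y^{-1/2}(T)$ with the same data coincide.*

*Proof.* Let $\|u_0\|_m\le M$, and give $Y_m$ the equivalent norm
$$
\|u\|_Z=\max\big(\|u\|_{Y^{-1/2}}/\rho,\ \|u\|_{Y_m}/M\big).
$$
Put $\mathcal N(u_1,u_2,u_3)=-i\mu\int_0^tS(t-t')(u_1\bar u_2u_3)(t')\,dt'$. Apply Hölder's inequality in time, and then (6) for both $m$ and $\langle\xi\rangle^{-1/2}$. This gives
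$$
\|\mathcal N(u_1,u_2,u_3)\|_Z\le CT^{1/4}\rho^2\,\|u_1\|_Z\|u_2\|_Z\|u_3\|_Z .
$$
Take $c=1/(24C)$. Since $\|S(t)u_0\|_Z\le1$, the map $u\mapsto S(t)u_0+\mathcal N(u,u,u)$ is a $\frac12$-contraction of the ball $\|u\|_Z\le2$. This proves existence and Lipschitz dependence. The stated bound follows on taking $M=\|u_0\|_m$.

If $u,v$ are solutions with the same data, then (6) gives
$$
\|u-v\|_{Y^{-1/2}(h)}\lesssim h^{1/4}\big(\|u\|_{Y^{-1/2}(T)}+\|v\|_{Y^{-1/2}(T)}\big)^2\|u-v\|_{Y^{-1/2}(h)} .
$$
So $u=v$ on $[0,h]$ for small $h$. Repeating with the same $h$ covers $[0,T]$. ∎

## 4. Global theory

**Proposition 7.** *Let $m=m_N$, and let $u\in Y^2(1)$ solve (1). Then*
$$
\big|\,\|u(t)\|_m^2-\|u(0)\|_m^2\,\big|\le36N^{-3}\|u\|_{Y_m}^4\qquad(0\le t\le1).
$$

*Proof.* Put $a=m^2$ and $d(\xi,\eta)=a(\eta)-a(\xi)$, so that
$$
B_d(u,u)=u\,\overline{a(D)u}-\bar u\,a(D)u .
$$
Differentiating $\|S(-t)u\|_m^2$ gives
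$$
\frac{d}{dt}\|u\|_m^2=-i\mu\int|u|^2B_d(u,u)\,dx. \tag{8}
$$
We use three facts:
$$
d=0\ \text{ if }R\le N,\qquad|d|\le N^{-1}|\xi-\eta|\,m(\xi)m(\eta),\qquad R\,m(\xi)m(\eta)\ge\min(R,N). \tag{9}
$$
The first is clear. The second holds because $1/a=\max(1,|\xi|/N)$ is $N^{-1}$-Lipschitz and $a\le m$. The third holds because $m(\xi)m(\eta)\ge a(R)$.

Let $v=P_{\{|\xi|\le N/4\}}u$ and $w=P_{\{|\xi|>N/2\}}u$. In (8), split $|u|^2=(|u|^2-|v|^2)+|v|^2$.

*The first part.* As bilinear expressions in $(u,u)$, the functions $|D|^{1/2}(|u|^2-|v|^2)$ and $|D|^{-1/2}B_d(u,u)$ have symbols
$$
|\xi-\eta|^{1/2}\mathbf 1_{\{R>N/4\}}\qquad\text{and}\qquad|\xi-\eta|^{-1/2}d .
$$
By (9), these satisfy (4) with $\kappa=4N^{-1}$ and $\kappa=N^{-2}$ respectively. Parseval's identity, Cauchy–Schwarz and (7) give
$$
\int_0^1\Big|\int(|u|^2-|v|^2)B_d(u,u)\,dx\Big|\,dt\le4N^{-3}\|u\|_{Y_m}^4 .
$$

*The second part.* The spectrum of $|v|^2$ lies in $[-N/2,N/2]$. So only pairs with $|\xi-\eta|\le N/2$ and $R>N$ contribute to $\int|v|^2B_d(u,u)\,dx$. For these pairs, both $|\xi|$ and $|\eta|$ exceed $N/2$. We may therefore replace $B_d(u,u)$ by $B_d(w,w)$, which gives
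$$
\int_0^1\Big|\int|v|^2B_d(u,u)\,dx\Big|\,dt\le2\,\|v\bar w\|_{L^2_{t,x}}\big\|v\,\overline{a(D)w}\big\|_{L^2_{t,x}} .
$$
The symbols of both products are bounded by $1$ and are supported where $|\xi-\eta|\ge N/4$ and $R\ge N/2$. By (9), they satisfy (4) with $\kappa=4N^{-3/2}$. By (7), this part is at most $32N^{-3}\|u\|_{Y_m}^4$. ∎

**Proof of Theorem 1.**

*One step.* Fix $\varepsilon_0\in(0,1)$ so small that $36(2\varepsilon_0)^4\le\frac12\varepsilon_0^2$, and that Proposition 6 applies with $T=1$ and $\rho=\varepsilon_0$ to the weights $\langle\xi\rangle^2$ and $m_N$. If $\|u(0)\|_{m_N}\le\varepsilon_0$, then the solution exists on $[0,1]$ and
$$
\|u(t)\|_{m_N}^2\le\|u(0)\|_{m_N}^2+\tfrac12\varepsilon_0^2N^{-3}\qquad(0\le t\le1). \tag{10}
$$
For $H^2$ data this follows from Propositions 6 and 7. For general data, apply it to $P_{[-n,n]}u(0)$ and use continuous dependence.

*Iteration.* Let $\rho\ge\max(1,\|u_0\|_*)$, let $N$ be any positive integer, and set $\lambda=2\rho N^{1/2}/\varepsilon_0$. The rescaling $u_\lambda(t,x)=\lambda^{-2}u(\lambda^{-4}t,\lambda^{-1}x)$ preserves (1), and
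$$
\|u_\lambda(\lambda^4t)\|_{m_N}^2=\lambda^{-3}\|u(t)\|_{m_{\lambda N}}^2 .
$$
Since $m_{\lambda N}^2\le2\lambda N\langle\xi\rangle^{-1}$, we have
$$
\|u_\lambda(0)\|_{m_N}^2\le2\lambda^{-2}N\rho^2=\tfrac12\varepsilon_0^2 .
$$
We may therefore apply (10) to $u_\lambda$ on $N^3$ consecutive unit intervals, and its norm stays at most $\varepsilon_0$. Thus $u$ exists for $0\le t\le N^3\lambda^{-4}=(\varepsilon_0/2\rho)^4N$. On this interval,
$$
\|u(t)\|_*\le\|u(t)\|_{m_{\lambda N}}\le\lambda^{3/2}\varepsilon_0\lesssim\rho^{3/2}N^{3/4}.
$$
Since $N$ is arbitrary, $u$ exists for all $t\ge0$, and taking $N\sim1+\rho^4t$ gives (2). The symmetry $u\mapsto\bar u(-t,x)$ covers negative times.

*General $s$.* For fixed $s$, the lifespan in Proposition 6 depends only on the $H^{-1/2}$ norm. By (2), the interval $[-T,T]$ is covered by a number of local steps that depends only on $s,\rho,T$. This gives persistence of $H^s$ regularity and Lipschitz dependence on bounded sets. Uniqueness was proved in Proposition 6.

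*The class $X^{s,b}$.* By (6), our solution satisfies $S(-t)u\in W^{1,4/3}_{\rm loc}(\mathbb R;H^s)$. By Sobolev embedding in time, this space lies in $H^b_{\rm loc}(\mathbb R;H^s)$ for $b<\frac34$.

Conversely, let $u\in X^{s,b}$ with $b>\frac12$. Fourier inversion in time and Cauchy–Schwarz give
$$
u(t)=\int e^{it\tau}S(t)f_\tau\,d\tau,\qquad\int\|f_\tau\|_{H^s}\,d\tau\lesssim\|u\|_{X^{s,b}} .
$$
By Minkowski's inequality, Lemma 3 and Proposition 5 give $u\in L^4_{\rm loc}L^\infty$ and $|u|^2u\in L^{4/3}_{\rm loc}H^s$. Hence $u$ lies locally in $Y^s$ on any interval where it solves (1), and the uniqueness in Proposition 6 applies. ∎

**Remark.** No growth rate is part of the theorems of [S], but the rate $t^{1/2}$ is recorded there after the proof. It comes from the same increment $N^{-3}$ and the same choice of $\lambda$ and $N$. The difference from (2) arises only in undoing the scaling: [S] uses the factor $\lambda$ of the homogeneous norm, while we use the factor $\lambda^{3/2}$ that is valid for the inhomogeneous norm. A better rate than that of [S] is obtained in [BLLZ]. We claim only (2).

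## 5. Proof of Theorem 2

Let $N$ be large and put $A=\varepsilon N^{-s-1/2}$, so that $A\to\infty$ as $N\to\infty$. Substitute
$$
u(t,x)=A\,e^{i(Nx-N^4t)}\,w(\tau,y),\qquad\tau=A^2t,\quad y=\frac{x-4N^3t}{N}. \tag{11}
$$
We have
$$
(N+\eta/N)^4=N^4+4N^2\eta+p_N(\eta),\qquad p_N(\eta)=6\eta^2+4N^{-2}\eta^3+N^{-4}\eta^4 .
$$
So (1) becomes exactly
$$
i\partial_\tau w=A^{-2}p_N(D)w+\mu|w|^2w. \tag{12}
$$

*The ODE limit.* Fix $\psi\in C_c^\infty$, $\tau_0>0$ and an integer $k\ge|s|$. By Theorem 1, equation (12) has a global solution $w_N$ with data $\psi$, which is continuous in every Sobolev space. The function
$$
W=\psi\, e^{-i\mu\tau|\psi|^2}
$$
solves $i\partial_\tau W=\mu|W|^2W$. The difference $z=w_N-W$ vanishes at $\tau=0$ and satisfies
$$
\big(i\partial_\tau-A^{-2}p_N(D)\big)z=A^{-2}p_N(D)W+\mu\big(|W+z|^2(W+z)-|W|^2W\big).
$$
The symbol $p_N$ is real and is $O(\langle\eta\rangle^4)$ uniformly in $N$. Also, $H^k$ is an algebra. Hence, as long as $\tau\le\tau_0$ and $\|z\|_{H^k}\le1$,
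$$
\|z(\tau)\|_{H^k}\le CA^{-2}+C\int_0^\tau\|z(\tau')\|_{H^k}\,d\tau',
$$
with $C$ independent of $N$. Gronwall's inequality and continuity show that $w_N\to W$ in $C([0,\tau_0];H^k)$.

*The norms.* For any $u$ and $w$ related by (11),
$$
\|u(t)\|_{H^s}^2=\varepsilon^2\int q_N(\eta)\,|\hat w(\tau,\eta)|^2\,d\eta,\qquad q_N(\eta)=\Big(\frac{N}{\langle N+\eta/N\rangle}\Big)^{2|s|}.
$$
Here $q_N\to1$ pointwise. Also $q_N\le(1+|\eta|)^{2|s|}$, because $N\le|N+\eta/N|+|\eta|$. Let $u_N$ correspond to $w_N$. Convergence in $H^k$ and dominated convergence give
$$
\|u_N(\tau/A^2)\|_{H^s}\longrightarrow\varepsilon\|W(\tau)\|_{L^2}\qquad(0\le\tau\le\tau_0). \tag{13}
$$
Since (11) is linear, the same holds for the difference of two such solutions.

*The data.* Choose $\phi\in C_c^\infty$ with $\phi=1$ on $[0,\frac12]$ and $\|\phi\|_{L^2}<1$. Choose $\alpha\in(\frac12,1)$ with $(1-\alpha)\varepsilon\le\delta$, and set $\tau_0=\pi/(1-\alpha^2)$. Let $u_N$ and $v_N$ be the solutions obtained from $\psi=\phi$ and $\psi=\alpha\phi$.

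By (13) at $\tau=0$, their data satisfy the required bounds for large $N$. At $\tau=\tau_0$, the two ODE solutions have opposite phases on $[0,\frac12]$. Their $L^2$ distance is therefore at least $(1+\alpha)/\sqrt2>1$. By (13), for large $N$,
$$
\|u_N(\tau_0/A^2)-v_N(\tau_0/A^2)\|_{H^s}\ge\varepsilon\qquad\text{and}\qquad\tau_0/A^2\le T .
$$
This proves Theorem 2. ∎
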